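\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\pmb{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\cnl}{cnl(\pmb{k})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\begin{document}

\title{The inverse deformation problem in the exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
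Let $A$ be a complete noetherian local ring with finite residue field $\kk$. We determine the universal deformation ring of $SL_n(A)\to GL_n(\kk)$ for every $n\geq 2$, every $\kk$ and every $A$. It was known to be $A$ except for four pairs $(n,\kk)$, and Dorobisz asked what it is for these. For three of them the answer is given by a fibre product. For $(2,\F_2)$ it is the ring carrying a universal Lucas sequence indexed by $A$. We also solve the inverse deformation problem with prescribed residual image for a class of finite linear groups. It follows that $A$ is the universal deformation ring of an absolutely irreducible representation of dimension $2$ over $\F_3$, or of dimension $3$ over $\F_2$, exactly when it admits a homomorphism to $\Z_p$.
\end{abstract}

\maketitle

\section{Introduction}

Eardley and Manoharmayum \cite{EM}, and independently Dorobisz \cite{Dor}, realised every complete noetherian local ring $A$ with finite residue field as a universal deformation ring by means of the group $SL_n(A)$. Their theorems exclude some small dimensions over small fields, where the conclusion is false. Our aim is to settle the question that remains: \emph{what is the universal deformation ring of the standard residual representation of $SL_n(A)$ when nothing is excluded?}

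We first fix notation and recall the deformation theory that we need from \cite{Maz}. Throughout, $\kk$ is a finite field of characteristic $p$, with ring of Witt vectors $W$. As in \cite{EM}, a \emph{$\cnl$-ring} is a complete noetherian local $W$-algebra $A$ with residue field $\kk$. Its maximal ideal is $\m_A$, and homomorphisms of $\cnl$-rings are local and $W$-linear. The fibre product $A\times_{\kk}B$ of two $\cnl$-rings is again one.

Let $\Gamma$ be a topologically finitely generated profinite group, and let $\overline\rho:\Gamma\to GL_n(\kk)$ be continuous and absolutely irreducible. A \emph{deformation} of $\overline\rho$ to a $\cnl$-ring $S$ is a continuous lift $\Gamma\to GL_n(S)$, taken up to conjugation by matrices congruent to $1$ modulo $\m_S$. The functor of deformations is represented by a $\cnl$-ring, the \emph{universal deformation ring}. A deformation is determined by its trace \cite{Car}, so this ring is topologically generated over $W$ by traces. We say that a deformation has \emph{fixed determinant} if its determinant is the Teichm\"uller lift of $\det\overline\rho$. These deformations also have a universal ring.

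One more definition is needed. Suppose that $\kk=\F_2$ and that $A$, $S$ are $\cnl$-rings. A \emph{Lucas function} is a continuous map $\beta:A\to S$, compatible with the reductions of $A$ and $S$ to $\F_2$, such that for all $a,b\in A$
\begin{align}
\beta(a+b)&=\beta(a)\beta(b+1)+\beta(-1)\beta(a-1)\beta(b),\tag{L1}\label{L1}\\
\beta(av)&=\beta(a)\beta(v)\quad\text{for all units $v=r^2+ars+s^2$ with $r,s\in A$.}\tag{L2}\label{L2}
\end{align}
The first identity is the classical addition law for Lucas sequences. Let $L(A)$ be the ring defined by these generators and relations. Precisely, if $A$ is finite, $L(A)$ is the quotient of $\Z_2[[T_a:a\in A]]$ by \eqref{L1} and \eqref{L2}, where $\beta(a)$ stands for $T_a$ if $a\in\m_A$ and for $1+T_a$ otherwise. In general, $L(A):=\varprojlim L(A/\m_A^r)$.

\begin{mainthm}
Let $A$ be a $\cnl$-ring, let $n\geq 2$, and let $R$ be the universal deformation ring of the reduction map $\overline\rho:SL_n(A)\to GL_n(\kk)$.
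\begin{enumerate}[(i)]
\item If $(n,\kk)=(3,\F_2)$, then $R\cong A\times_{\kk}\Z_2$.
\item If $(n,\kk)=(2,\F_3)$, then $R\cong (A\times_{\kk}\Z_3)[y]/(y^3-1)$.
\item If $(n,\kk)=(2,\F_5)$, then $R\cong A\times_{\kk}\Z_5[\sqrt5]$.
\item If $(n,\kk)=(2,\F_2)$, then $R\cong L(A)$. The formula
\[\beta(a)=-\tr\rho\begin{pmatrix}-a&1\\-1&0\end{pmatrix}\]
gives a bijection between deformations $\rho$ to $S$ and Lucas functions $\beta:A\to S$.
\item {\rm(\cite{EM}, \cite{Dor})} In all other cases $R\cong A$.
\end{enumerate}
\end{mainthm}

Part (v) is quoted to make the list complete, and we prove (i)--(iv). We also find all the points of $L(A)$ (Proposition \ref{points}). As an example we show that the universal deformation ring for $SL_2(\Z_2)$ is
\begin{equation}\label{Z2}
L(\Z_2)\cong\Z_2[\delta,t]\big/\big(\delta^2-1,\ t(t^2-2\delta)(t^2-4\delta)\big).
\end{equation}

The method behind (i)--(iii) solves the inverse deformation problem with a prescribed residual image. For an absolutely irreducible subgroup $G\subseteq GL_n(\kk)$, let $\rho_G:G\to GL_n(R_G)$ be the universal deformation with fixed determinant of the inclusion. Write $\sln(\kk)$ for the matrices of trace $0$, with $G$ acting by conjugation, and $\Gamma^{\mathrm{ab},p}$ for the maximal abelian pro-$p$ quotient of $\Gamma$.

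\begin{theorem}\label{image}
Let $n\geq2$ be prime to $p$, and let $G\subseteq GL_n(\kk)$ be absolutely irreducible with $\operatorname{End}_{\F_p[G]}(\sln(\kk))=\kk$. The universal deformation rings of residual representations with image $G$ are precisely the rings $B[[\Lambda]]$, where $B$ is a $\cnl$-ring surjecting onto $R_G$ and $\Lambda$ is a finitely generated $\Z_p$-module surjecting onto $G^{\mathrm{ab},p}$. If $G$ has no quotient of order $p$, they are precisely the $\cnl$-rings surjecting onto $R_G$.
\end{theorem}

\begin{corollary}\label{dimension}
Let $(n,\kk)$ be $(2,\F_3)$ or $(3,\F_2)$. A $\cnl$-ring is the universal deformation ring of an absolutely irreducible $n$-dimensional representation if and only if it admits a homomorphism to $\Z_p$.
\end{corollary}

For $n\geq2$ and $(n,\kk)\neq(2,\F_2),(2,\F_3),(3,\F_2)$, every $\cnl$-ring occurs in dimension $n$, by \cite{Dor}. So the rings that occur in a given dimension $n\geq 2$ are now known for every pair except $(2,\F_2)$. For that pair we do not obtain a classification. Remark \ref{last} shows that the criterion of Corollary \ref{dimension} fails there.

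The paper is arranged as follows. Section \ref{prelim} states Proposition \ref{main prop}, which treats the cases with $p\nmid n$, and collects facts about $SL_n$. The main theorem is proved in Section \ref{main proof}, part (iv) in a sequence of steps. Section \ref{prop proof} proves Proposition \ref{main prop} and deduces Theorem \ref{image} and its corollary.

We close the introduction with an account of earlier work. The inverse problem was posed by Bleher, Chinburg and de Smit \cite{BCS}, after Bleher and Chinburg \cite{BC} had answered a question of Flach by finding a deformation ring that is not a complete intersection. The 2013 version of \cite{EM} proves $R\cong A$ for $n\geq3$, with $n\geq5$ if $\kk=\F_2$. Dorobisz \cite{Dor} showed that $R\cong A$ holds exactly outside the four pairs above. For those pairs he computed $R$ when $A=\kk$, and asked for it in general. Arias-de-Reyna and B\"ockle \cite{AB} extended the isomorphism $R\cong A$ to other almost simple groups and recovered the same exceptions. Iorga \cite{Ior} realised the rings that surject onto $\Z_5$ or $\Z_7$ with finite kernel as unramified Galois deformation rings, using two-dimensional residual images of order prime to $p$. Theorem \ref{image} extends the group-theoretic side of that work. Its proof rules out lifts to small extensions by commutators and $p$-th powers. That idea appears in \cite{BCS} and \cite{AB}, and is related to an argument of Boston \cite{Bos}.

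\section{Preliminaries: subgroups and relations in $SL_n$}\label{prelim}

The following result replaces the usual hypotheses that the residual image be rigid and not liftable: we work relative to its deformation ring instead. The proof is postponed to Section \ref{prop proof}.

\begin{proposition}\label{main prop}
Let $n$ and $G$ be as in Theorem \ref{image}, and let $\pi:B\to R_G$ be a surjection of $\cnl$-rings. Put
\[\Gamma_B:=\{g\in GL_n(B):\ \pi(g)\in\rho_G(G),\ (\det g)^{|\kk|-1}=1\}.\]
Then $\Gamma_B$ is topologically finitely generated, its residual image is $G$, and the map $\Gamma_B^{\mathrm{ab},p}\to G^{\mathrm{ab},p}$ is an isomorphism. The inclusion $\Gamma_B\subseteq GL_n(B)$ is the universal deformation with fixed determinant of $\Gamma_B\to G$.
\end{proposition}

If $p\nmid n$, the $n$-th power map on $1+\m_S$ is bijective. Every deformation to $S$ is then uniquely the twist of one with fixed determinant by a character $\Gamma\to1+\m_S$. So the universal ring $R$ and its fixed determinant version $R'$ are related by
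\begin{equation}\label{twist}
R\cong R'[[\Gamma^{\mathrm{ab},p}]].
\end{equation}

Let $e_{ij}$ be the matrix units, and put $E_{ij}(a):=1+ae_{ij}$ for $i\neq j$. For an ideal $\fa$ of $A$, let $SL_n(\fa)$ be the kernel of $SL_n(A)\to SL_n(A/\fa)$. For a module $M$, let $\sln(M)$ be the $n$ by $n$ matrices of trace $0$ with entries in $M$. In $SL_2(A)$ we write
\[x(a):=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad h(u):=\begin{pmatrix}u&0\\0&1/u\end{pmatrix},\qquad w:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\]
Then $wx(a)w^{-1}=E_{21}(-a)$, and for every unit $u$,
\begin{equation}\label{relations}
w^2=h(-1),\qquad wh(u)w^{-1}=h(u)^{-1},\qquad x(u)\,wx(1/u)w^{-1}\,x(u)=h(u)w.
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{frattini}
Let $A$ be a $\cnl$-ring, let $\fa\subseteq\m_A$ be an ideal, and let $n\geq2$.
\begin{enumerate}[(i)]
\item The elementary matrices generate $SL_n(A)$. The $E_{ij}(a)$ with $a\in\fa$ generate $SL_n(\fa)$ as a normal subgroup of $SL_n(A)$.
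\item If $(n,p)\neq(2,2)$, the Frattini subgroup of the pro-$p$ group $SL_n(\fa)$ is $SL_n(\fa^2+p\fa)$. The map $g\mapsto g-1$ identifies the Frattini quotient with $\sln(\fa/(\fa^2+p\fa))$.
\item $SL_n(A)$ is topologically finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Row and column operations reduce both claims to the matrices $h(u)$, placed in a $2$ by $2$ block. The last relation in \eqref{relations}, for $u$ and for $1$, writes $h(u)$ as a product of elementary matrices. If $u\in1+\fa$, this product is trivial modulo the normal closure of the $E_{ij}(\fa)$.

(ii) The map $g\mapsto g-1$ is a homomorphism onto the stated elementary abelian group, with kernel $SL_n(\fa^2+p\fa)$. So this kernel contains the Frattini subgroup $\Phi$. Conversely, let $a,b\in\fa$. Then $E_{ij}(pa)$ is a $p$-th power in $SL_n(\fa)$, and $E_{ij}(ab)$ is a commutator. Indeed, it is $[E_{il}(a),E_{lj}(b)]$ if $n\geq3$, while for odd $p$ we have $x(ab)=[h(\sqrt{1+a}),x(b)]$. As $\Phi$ is normal in $SL_n(A)$, part (i) finishes the proof.

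(iii) The ideal $\mathfrak q$ generated by the $u^2-1$ with $u\in1+\m_A$ has radical $\m_A$. By (i) and the identity $[h(u),x(b)]=x((u^2-1)b)$, the Frattini subgroup of $SL_n(\m_A)$ contains the open subgroup $SL_n(\mathfrak q\m_A)$.
\end{proof}

\begin{lemma}[cf.\ Cohn \cite{Cohn}]\label{presentation}
Let $A$ be a local ring, and let $U\subseteq SL_2(A)$ be the upper triangular subgroup. Then $SL_2(A)$ is obtained from $U$ by adjoining a generator $w$ subject only to \eqref{relations}.
\end{lemma}

\begin{proof}
We work in the group so presented, which surjects onto $SL_2(A)$. In it $w^2$ is central, and for a unit $u$ we have
\[w^{-1}x(u)w=x(-1/u)h(1/u)wx(-1/u).\]
Put $\Omega:=UwU=\bigcup_a x(a)wU$. Then $wx(u)wU\subseteq\Omega$. So $\Omega\cup w\Omega$ is the union of the cosets $x(a)wU$ with $a\in A$ and the cosets $wx(a)wU$ with $a\in\m_A$. This set is stable under left multiplication by $w$ and by $h(u)$. It is also stable under $x(u)$, because for $a\in\m_A$
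\[w^{-1}x(u)\,wx(a)wU=x(-1/u)h(1/u)\,wx(a-1/u)wU\subseteq\Omega.\]
The units generate $A$ additively, so the set is the whole group. The listed cosets map to distinct points of $\mathbb P^1(A)$. Hence the kernel of the map to $SL_2(A)$ lies in $U$, and is trivial.
\end{proof}

We shall often use the following observation. Let $S$ be local and let $P\in M_2(S)$ be non-scalar modulo $\m_S$. Then $S^2$ is a cyclic $S[P]$-module. So the centraliser of $P$ is $S[P]$, which is free with basis $1,P$, and the only monic quadratic that kills $P$ is its characteristic polynomial.

\section{Proof of the main theorem}\label{main proof}

\subsection{Parts (i)--(iii)}\label{easy}
Here $p\nmid n$ and $\kk=\F_p$. Put $G:=SL_n(\kk)$. For $SL_3(\F_2)$ and $SL_2(\F_3)$ the module $\sln(\kk)$ is the Steinberg module, and for $SL_2(\F_5)$ it is the symmetric square of the standard module. In each case it is absolutely irreducible, so Proposition \ref{main prop} applies.

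The rings $R_G$ can be read off from \cite{Dor}, but they are quickly found. The Steinberg module is projective. So in the first two cases the tangent space $H^1(G,\sln(\kk))$ and the obstruction space $H^2(G,\sln(\kk))$ vanish, and $R_G=\Z_p$.

The group $SL_2(\F_5)$ is generated by $w$ and $x(1)w$. These have orders $4$ and $3$, so their images under $\rho_G$ have traces $0$ and $-1$. By Cayley--Hamilton, all traces are then polynomials in $t:=\tr\rho_G(x(1))$. The relation $x(1)^5=1$ gives $(t^2+t-1)(t^2-t-1)=0$, and the second factor is a unit. Thus $R_G$ is a quotient of $\Z_5[t]/(t^2+t-1)=\Z_5[\sqrt5]$. It is the whole ring, since the two-dimensional representations of the binary icosahedral group give lifts to characteristic $0$.

Now take $B:=A\times_{\kk}R_G$, with $\pi$ the second projection. Then
\[\Gamma_B=\{(g,\rho_G(\overline\rho(g))):g\in SL_n(A)\}\cong SL_n(A).\]
Proposition \ref{main prop} and \eqref{twist} give $R\cong B[G^{\mathrm{ab},p}]$. The group $G^{\mathrm{ab},p}$ has order $3$ for $SL_2(\F_3)$ and is trivial in the other two cases. This proves (i)--(iii).

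\subsection{Part (iv)}
For the rest of this section $\kk=\F_2$, $n=2$ and $\m:=\m_A$. The letters $u,v$ denote units of $A$. Put
\[V_a:=\{r^2+ars+s^2:r,s\in A\}\cap A^\times .\]
If $g=x(a)w$, then $\det(r-sg)=r^2+ars+s^2$. So $V_a=\det A[g]^\times$ is a subgroup of $A^\times$ containing the squares. If $a$ is a unit then $V_a=A^\times$, by Hensel's lemma applied to $r^2+ar+1=v$. Taking $r=s+1$ gives the value $1+(a+2)(s^2+s)$, and $s\mapsto s^2+s$ maps $\m$ onto $\m$. Hence
\begin{equation}\label{Va}
V_a\supseteq 1+(a+2)\m.
\end{equation}

It suffices to prove the stated bijection, which is natural in $S$. Indeed, a Lucas function with values in a finite ring factors through some $A/\m^r$. So the profinite rings $R$ and $L(A)$ will represent the same functor on finite $\cnl$-rings.

\begin{proof}[Step 1: a deformation gives a Lucas function, and is determined by it]
Let $\rho$ be a lift to $S$. Its image spans $M_2(S)$, so $\rho(-1)$ is a scalar $-\delta$ with $\delta^2=1$. Put $X:=\rho(x(1))$, $J_u:=\rho(h(u)w)$, $J:=J_1$ and $t:=\tr X$. Since $J_u^2=-\delta$, we have $\tr J_u=0$ and $\det J_u=\delta$.

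The element $x(u)h(u)w$ has order $3$. Its image $Z$ is such that $Z-1$ is invertible, so $Z^2+Z+1=0$. Thus $\tr Z=-1$ and $\det Z=1$. In particular $\tr(XJ)=-1$ and $\det X=\delta$.

As $\rho(x(a))$ commutes with $X$, we can write $\rho(x(a))=\beta(a)X+\alpha(a)$ with $\alpha(a),\beta(a)\in S$. Then $\tr(\rho(x(a))J_u)=\beta(a)\tr(XJ_u)$, and this equals $-1$ when $a=u$. Therefore
\begin{equation}\label{bigcell}
\tr\rho\big(x(a)h(u)w\big)=-\beta(a)/\beta(u).
\end{equation}
The case $u=1$ shows that $\beta$ is the function in the theorem. It is continuous and compatible with reduction.

Multiplying $\rho(x(a))$ by $X$ gives $\alpha(a+1)=-\delta\beta(a)$ and $\beta(a+1)=t\beta(a)+\alpha(a)$. In particular $\beta(-1)=-\delta$. The coefficient of $X$ in $\rho(x(a))\rho(x(b))$ is $\beta(a)(t\beta(b)+\alpha(b))+\alpha(a)\beta(b)$, and \eqref{L1} follows.

For \eqref{L2}, let $g=x(a)w$ and let $v=\det(r-sg)$ be a unit. The matrix $\operatorname{diag}(v,1)(r-sg)^{-1}$ lies in $SL_2(A)$ and conjugates $g$ to $x(av)h(v)w$. So \eqref{bigcell} gives $\beta(av)/\beta(v)=\beta(a)$.

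Finally, the image of $\rho$ is generated by $J$ and the matrices $\beta(a)X-\delta\beta(a-1)$, and we have
\[X^2=tX-\delta,\qquad J^2=-\delta,\qquad XJ+JX=tJ-1,\]
with $t=\beta(2)$ and $\delta=-\beta(-1)$. So each $\rho(g)$ is a combination of $1,X,J,XJ$ with coefficients depending only on $g$ and $\beta$. Hence $\beta$ determines $\tr\rho$, and so determines the deformation.
\end{proof}

In the remaining steps $\beta:A\to S$ is an arbitrary Lucas function, and we build a lift from it.

\begin{proof}[Step 2: the unipotent subgroup]
By \eqref{L2}, $\beta$ is multiplicative on $A^\times$, and $\beta(u^2a)=\beta(u)^2\beta(a)$ for all $a$. Put $\delta:=-\beta(-1)$ and $t:=\beta(2)$, so that $\delta^2=1$ and $t\in\m_S$. Taking $a=b=1$ in \eqref{L1} gives $\beta(0)=0$. Taking $b=1$ gives $\beta(a+1)=t\beta(a)-\delta\beta(a-1)$.

By Hensel's lemma there is $c\in1+\m_S$ such that $e:=c-1+\delta t$ satisfies $e^2+c+\delta=0$. Define
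\[J:=\begin{pmatrix}e&1\\c&-e\end{pmatrix},\qquad X:=\begin{pmatrix}-1&1\\-1&0\end{pmatrix}J^{-1}.\]
These lift $\overline\rho(w)$ and $\overline\rho(x(1))$, and they satisfy
\[\tr J=0,\qquad \tr X=t,\qquad \det J=\det X=\delta,\qquad \tr(XJ)=-1.\]
Put $X(a):=\beta(a)X-\delta\beta(a-1)$. Then $X(0)=1$ and $X(1)=X$. Applying \eqref{L1} to $(a,b)$ and to $(a,b-1)$ gives $X(a)X(b)=X(a+b)$.

For $P\in S[X]$, let $\ell(P)$ be the coefficient of $X$ in the basis $1,X$, and let $\overline P:=\tr P-P$. Thus $\ell(X(a))=\beta(a)$ and $\ell(\overline P)=-\ell(P)$. It follows that $\beta(-a)=-\beta(a)/\det X(a)$. As $\beta(-u)=-\delta\beta(u)$, we get $\det X(u)=\delta$. Hence $\det X(a)=1$ for $a\in\m$, since such an $a$ is a sum of two units. For $a\in\m$ we therefore have $X(a)+X(-a)=\tr X(a)$. Multiplying by $X(v)$ and applying $\ell$ gives
\begin{equation}\label{trace}
\beta(v)\tr X(a)=\beta(v+a)+\beta(v-a)\qquad(a\in\m).
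\end{equation}

For $C,P,Q\in S[X]$ we have
\begin{equation}\label{bilinear}
\begin{gathered}
\ell(P\overline Q)=\ell(P)Q-\ell(Q)P,\\
\ell(CP)\ell(CQ)-\ell(C)\ell(CPQ)=\det(C)\,\ell(P)\ell(Q).
\end{gathered}
\end{equation}
Both identities are bilinear in $P,Q$, and are checked on $P,Q\in\{1,X\}$. The second one gives
\begin{equation}\label{ptolemy}
\beta(v+a)\beta(v+b)-\beta(v)\beta(v+a+b)=\delta\beta(a)\beta(b).
\end{equation}
Comparing \eqref{ptolemy} for the triples $(v,va,vb)$ and $(1,a,b)$, we obtain
\begin{equation}\label{scale}
\beta(va)\beta(vb)=\beta(v)^2\beta(a)\beta(b)\qquad(a,b\in\m).
\end{equation}
These identities are used in all that follows.
\end{proof}

\begin{proof}[Step 3: an identity for squares]
We claim that
\begin{equation}\label{squares}
\beta(u^2+v^2-1)=\beta(u^2)+\beta(v^2)-1.
\end{equation}
Put $a:=-1-v$, $b:=v-1$ and $z:=v/(v+1-u^2)$. By \eqref{Va}, the group $V_aV_b$ contains $1+\mathfrak c$, where $\mathfrak c:=(v-1)\m+(v+1)\m$. This ideal contains $2\m$. Modulo $\mathfrak c$ we have
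\[1/z=1+(1-u^2)/v\equiv 2-u^2\equiv u^2 .\]
So $z=z_1z_2$ with $z_1\in V_a$ and $z_2\in V_b$. By \eqref{scale} and \eqref{L2},
\[\beta(za)\beta(b)=\beta(z_2)^2\beta(z_1a)\beta(b/z_2)=\beta(z)\beta(a)\beta(b).\]
Next, $1+za+b=-zu^2$ and $(1+za)(1+b)=-z(u^2+v^2-1)$. Apply \eqref{ptolemy} to the triple $(1,za,b)$ and divide by $\beta(z)$. The result is
\[\beta(-1)\big(\beta(u^2+v^2-1)-\beta(u^2)\big)=\delta\beta(a)\beta(b).\]
The right side does not depend on $u$. Comparison with $u=1$ proves \eqref{squares}.
\end{proof}

\begin{proof}[Step 4: an ideal of square zero]
An element $P\in S[X]$ vanishes as soon as $\ell(P)=\ell(PX(v))=0$ for some unit $v$. Using this test with $v=-u^2$ we find
\begin{equation}\label{dilate}
X(u^2a)=\beta(a)X(u^2)-\delta\beta(a-1)=X(a)+\beta(a)N_u,
\end{equation}
where $N_u:=X(u^2)-X$. Indeed, $\ell$ takes the value $\beta(u^2)\beta(a)$ on both sides of the first equality. After multiplication by $X(-u^2)$ it takes the value $\beta(u^2)\beta(a-1)$ on both.

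The case $a=2$ of \eqref{dilate} shows that $\tr X(u^2)=t$, so $\overline{N_u}=-N_u$. The case $a=v^2$ gives $X(u^2v^2)=X+N_v+\beta(v^2)N_u$. By symmetry in $u$ and $v$, this yields $\ell(N_v)N_u=\ell(N_u)N_v$. So $\ell(N_uN_v)=0$ by \eqref{bilinear}. Moreover
\[N_uN_vX(-1)=X(u^2+v^2-1)-X(u^2)-X(v^2)+X\]
is killed by $\ell$, by \eqref{squares}. Hence $N_uN_v=0$. The ideal $\fn$ of $S[X]$ generated by all the $N_u$ therefore satisfies $\fn^2=0$.

The case $a=2$ of \eqref{dilate} now reads $(2X-t)N_u=0$, that is, $XN_u=\overline XN_u$. So $PN=\overline PN$ for all $P\in S[X]$ and $N\in\fn$. We conclude that
\begin{equation}\label{ideal}
\tr N=0,\qquad X(2a)N=N,\qquad X(u-1/u)\in1+\fn
\end{equation}
for all $N\in\fn$ and $a\in\m$. The second statement uses $\det X(a)=1$, and the third is \eqref{dilate} with $a=1/u$.
\end{proof}

\begin{proof}[Step 5: the Weyl elements]
Put $Y(a):=JX(a)J^{-1}$ and $Y:=Y(1)$. Since $XY=-\delta(XJ)^2$, we have $\tr(XY)=\delta$. The matrix $Y(b)-\overline{X(b)}=\beta(b)(Y-\overline X)$ has trace $0$, and $\tr(X(Y-\overline X))=-\delta$. Therefore
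\begin{equation}\label{XY}
\tr\big(X(a)Y(b)\big)=\tr\big(X(a)\overline{X(b)}\big)-\delta\beta(a)\beta(b).
\end{equation}

Let $P:=X(u)$ and $Q:=Y(1/u)$. Both have determinant $\delta$. They have the same trace, because $X(u)\equiv X(1/u)$ modulo $\fn$. By \eqref{XY} and \eqref{ideal},
\[\tr(PQ)=\delta\tr X(u-1/u)-\delta=\delta.\]
Cayley--Hamilton for $PQ$ and for $QP$ gives $PQP=\delta P-Q^{-1}$ and $QPQ=\delta Q-P^{-1}$. These are equal, since $\delta P+P^{-1}=\delta\tr P=\delta Q+Q^{-1}$. Define
\begin{equation}\label{Ju}
J_u:=PQP=QPQ=\delta Y(1/u)-X(-u).
\end{equation}
Then $J_u^2=(PQ)^3=-\delta$ and $\tr J_u=0$. Also $J_1=XYX=(XJ)^3J^{-3}=J$. From $\tr(PJ_u)=\tr(\delta PQ-1)=-1$ we get
\begin{equation}\label{XJu}
\tr(XJ_u)=-1/\beta(u).
\end{equation}

By \eqref{dilate}, the $S$-linear map $S[Y]\to S[X]$ with $1\mapsto1$ and $Y\mapsto X(u^2)$ sends $Y(a)$ to $X(u^2a)$. In particular it sends $Q$ to $P$. So does conjugation by $J_u$, and $1,Q$ is a basis of $S[Y]$. Thus $J_uY(a)J_u^{-1}=X(u^2a)$. As $J_u^2$ and $J^2$ are scalars, the matrix $D(u):=J_uJ^{-1}$ satisfies
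\begin{equation}\label{conj}
D(u)X(a)D(u)^{-1}=X(u^2a),\qquad D(u)Y(a)D(u)^{-1}=Y(a/u^2)
\end{equation}
for every $a\in A$.
\end{proof}

\begin{proof}[Step 6: the torus]
We show that $D(u)D(v)=D(uv)$. By Nakayama's lemma, $X$ and $Y$ generate $M_2(S)$. So \eqref{conj} shows that $D(u)D(v)=\kappa D(uv)$ for a scalar $\kappa$. Equivalently, $J_uJ^{-1}J_v=\kappa J_{uv}$. In view of \eqref{XJu}, we must prove that
\[T:=\tr(XJ_uJ^{-1}J_v)\quad\text{equals}\quad-1/\beta(uv).\]

Expand $J_u$ and $J_v$ using the last expression in \eqref{Ju}, and apply the rules
\begin{gather*}
Y(a)J^{-1}=J^{-1}X(a),\qquad J^{-1}Y(a)=X(a)J^{-1},\\
J^{-1}X=X^{-1}Y^{-1},\qquad \tr(X(a)J^{-1})=\delta\beta(a).
\end{gather*}
The four resulting terms give
\begin{align*}
T={}&\tr\big(X(1/v-1)Y(1/u-1)\big)\\
&-\beta(1+1/u-v)-\beta(1+1/v-u)-\beta(u+v-1).
\end{align*}
Put $d:=1/u-1/v$ and $r:=1/u+1/v-1$. By \eqref{XY}, \eqref{trace} and \eqref{ptolemy}, the first term is
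\[\beta(1+d)+\beta(1-d)-1/\beta(uv)+\beta(r).\]
Put $f:=u-1/u$ and $f':=v-1/v$. Write $X(f)=1+N$ and $X(f')=1+N'$ with $N,N'\in\fn$. Since $\fn^2=0$,
\begin{align*}
T+1/\beta(uv)&=\big(\beta(1+d)-\beta(1+d-f')\big)+\big(\beta(1-d)-\beta(1-d-f)\big)\\
&\qquad-\big(\beta(r+f+f')-\beta(r)\big)\\
&=\ell\big(X(1+d)N'+X(1-d)N-X(r)(N+N')\big).
\end{align*}
Both $r-(1+d)=2(1/v-1)$ and $r-(1-d)=2(1/u-1)$ lie in $2\m$. So the last expression vanishes, by \eqref{ideal}.
\end{proof}

\begin{proof}[Step 7: conclusion]
By Steps 2, 5 and 6, the map $x(a)h(u)\mapsto X(a)D(u)$ is a homomorphism on $U$. Send $w$ to $J$. The three relations \eqref{relations} are respected: the first because $J_{-1}=(XYX)^{-1}=J^{-1}$ and $J^4=1$, the second because $J_u^2=J^2$, and the third by \eqref{Ju}. Lemma \ref{presentation} now gives a homomorphism $\rho:SL_2(A)\to GL_2(S)$. It lifts $\overline\rho$, as it does so on $w$ and on the $x(a)$.

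Given $i$, the continuity of $\beta$ provides an $r$ such that $X(a)\equiv1$ modulo $\m_S^i$ for all $a\in\m^r$. By Lemma \ref{frattini}(i), $\rho$ is then trivial modulo $\m_S^i$ on $SL_2(\m^r)$. So $\rho$ is continuous. Finally, $-\tr\rho(x(a)w)=-\tr(X(a)J)=\beta(a)$. This proves part (iv).
\end{proof}

\subsection{The points of $L(A)$}
The presentation allows us to list the homomorphisms from $L(A)$ to integral domains.

\begin{proposition}\label{points}
Let $\beta:A\to S$ be a Lucas function with $S$ a domain, and let $F$ be an algebraic closure of the fraction field of $S$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\beta(a)=\psi(a-1)\varphi(a)$ for a ring homomorphism $\varphi:A\to F$ and an additive character $\psi:A/\m^2\to F^\times$.
\item $\beta(a)=0$ and $\beta(1+a)=\psi(a)$ for all $a\in\m$, where $\psi$ is a character of $\m/\m^2$.
\item $\beta$ factors through a ring homomorphism $A\to\Z/8\Z$, and $t^2=2\delta$.
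\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $X$ has a repeated eigenvalue. Then $F[X]=F[\varepsilon]$ with $\varepsilon^2=0$. So $X(a)=\psi(a)(1+\varphi(a)\varepsilon)$, where $\psi$ is a character and $\varphi$ is additive, and we may scale $\varepsilon$ so that $\varphi(1)=1$. Thus $\beta(a)=\psi(a-1)\varphi(a)$, and $\psi(\m)\subseteq\{\pm1\}$. Multiplicativity on units says that
\[\sigma\varphi(uv)=\varphi(u)\varphi(v),\qquad\text{where }\sigma:=\psi((u-1)(v-1))=\pm1.\]
Replacing $v$ by $v+2$ does not change $\sigma$. Subtracting the two equations gives $2(\sigma-1)\varphi(u)=0$. So $\sigma=1$ in every characteristic, and (a) holds.

Suppose now that the eigenvalues are distinct. Then $\fn=0$, so $X((u^2-1)a)=1$ for all $u$ and $a$. In particular $X(8)=1$, which forces $F$ to have characteristic $0$, and $X(4a)=1$ for $a\in\m$. Let $\lambda:A\to F^\times$ be one of the two eigencharacters. For $a\in\m$ the eigenvalues of $X(a)$ are the fourth roots of unity $\lambda(a)^{\pm1}$, and $\beta(a)\neq0$ exactly when $\lambda(a)$ has order $4$.

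Let $a,b\in\m$. By \eqref{trace}, $\tr X(va)=\tr X(a)$, so $\lambda(va)=\lambda(a)^{\pm1}$. Taking $v=1+b$ shows that $X(ab)=\lambda(ab)=\pm1$. Then \eqref{ptolemy} becomes
\[\delta\beta(a)\beta(b)=(\lambda(ab)-1)\beta(1+a+b).\]
So $\lambda(ab)=-1$ exactly when $\lambda(a)$ and $\lambda(b)$ both have order $4$. If no $\lambda(a)$ with $a\in\m$ has order $4$, we are in case (b). Otherwise, taking $b=2$ shows that $\zeta:=\lambda(1)$ has order $8$. Write $\lambda=\zeta^{\varphi}$ with $\varphi:A\to\Z/8\Z$ additive. We have just shown that $\varphi$ is multiplicative on $\m$, so it is a ring homomorphism. As $X(a)=1$ on $\ker\varphi$ and $t=\zeta+\delta\zeta^{-1}$, we are in case (c).
\end{proof}

All three kinds of point occur for $A=\Z_2$.

\begin{proof}[Proof of \eqref{Z2}]
By the recursion in Step 2 and continuity, a Lucas function on $\Z_2$ is determined by $\delta$ and $t$. So these elements topologically generate $L(\Z_2)$. Step 4 with $u=3$ gives
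\[0=\tr X^9-t=t(t^2-2\delta)(t^2-4\delta)(t^4-3\delta t^2+1),\]
and the last factor is a unit. Hence $L(\Z_2)$ is a quotient of the right side of \eqref{Z2}. That ring is free of rank $10$ over $\Z_2$ and has ten distinct $\overline{\Q}_2$-points. It remains to see that each of them comes from a Lucas function.

Take $\beta(a)=\xi^{a-1}\beta_0(a)$, where $\xi^4=1$ and $\beta_0(a)$ is one of
\[a,\qquad \sin(a\pi/2),\qquad \sqrt2\sin(a\pi/4).\]
The last two are read as functions from $\Z/8\Z$ to $\Z_2[\sqrt2]$. Then $\delta=\xi^2$ and $t=2\xi$, $0$ or $\sqrt2\xi$, which gives all ten points. Relation \eqref{L1} is the usual addition law. For odd $a$, relation \eqref{L2} holds because each $\beta$ is multiplicative on odd numbers. If $a\equiv2\pmod 4$, it holds because $V_a\subseteq1+8\Z_2$. If $4\mid a$, it holds because $V_a\subseteq1+4\Z_2$ and both sines vanish on $4\Z_2$.
\end{proof}

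\section{Proof of Proposition \ref{main prop}}\label{prop proof}

Let $n$ and $G$ be as in Theorem \ref{image}. Since $p\nmid n$, Lemma \ref{frattini}(ii) is available. For an $R_G$-module $M$, the group $G$ acts on $\sln(M)$ by conjugation through $\rho_G$. We first show that this action remembers the module structure of $M$.

\begin{lemma}\label{full}
Let $M$ and $M'$ be finite $R_G/p$-modules. Every additive $G$-equivariant map $\sln(M)\to\sln(M')$ is induced by a unique $R_G$-linear map $M\to M'$.
\end{lemma}

\begin{proof}
The functor $\sln$ is exact, so it gives maps
\[\Ext^i_{R_G/p}(M,M')\to\Ext^i_{\F_p[G]}(\sln(M),\sln(M'))\]
compatible with the long exact sequences in both variables. We show that they are bijective for $i=0$ and injective for $i=1$. By the five lemma and induction on the lengths, it suffices to treat $M=M'=\kk$. For $i=0$ this is the hypothesis on $G$.

An extension of $\kk$ by $\kk$ is the module $\kk[\varepsilon]$ of dual numbers, with $R_G$ acting through a homomorphism $f:R_G\to\kk[\varepsilon]$. Write $f(\rho_G(g))=(1+\varepsilon c(g))g$, where $c$ is a cocycle with values in $\sln(\kk)$. Suppose that $\sln(\kk[\varepsilon])\to\sln(\kk)$ has an additive equivariant section $Z\mapsto Z+\varepsilon D(Z)$. Equivariance means that
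\[\operatorname{ad}c(g)=D-g\cdot D\qquad(g\in G).\]
Replacing $D$ by the average of the maps $Z\mapsto\mu^{-1}D(\mu Z)$ over $\mu\in\kk^\times$, we may assume that $D$ is $\kk$-linear. Extend it to $M_n(\kk)=\sln(\kk)\oplus\kk$ by zero on the scalars.

The map $\Theta:\operatorname{End}_{\kk}(M_n(\kk))\to M_n(\kk)$ given by $\Theta(E)=\sum_{i,j}E(e_{ij})e_{ji}$ is equivariant, and $\Theta(\operatorname{ad}Z)=nZ-\tr Z$. Hence $nc(g)=\Theta(D)-g\cdot\Theta(D)$, and $c$ is a coboundary. By universality $f$ takes values in $\kk$, so the extension splits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
Put $\fa:=\ker\pi$, $K:=SL_n(\fa)$ and $M:=\fa/(\fa^2+p\fa)$. Any lift of $\rho_G(g)$ to $GL_n(B)$ can be corrected by a diagonal matrix congruent to $1$ modulo $\fa$ so as to lie in $\Gamma_B$. This gives an exact sequence
\[1\to K\to\Gamma_B\to G\to1.\]

The ring $R_G/p$ is finite. Indeed, modulo any prime ideal containing $p$ the traces of $\rho_G$ are sums of roots of unity, so the quotient by that prime is finite. Thus $M$ is finite. The Frattini quotient of $K$ is $\sln(M)$, so $K$ and $\Gamma_B$ are topologically finitely generated.

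The module $\sln(\kk)$ is self-dual and has no non-zero invariants, since $p\nmid n$ and $G$ is absolutely irreducible. So it has no non-zero quotient with trivial action. The same then holds for $\sln(M)$, which is filtered by copies of $\sln(\kk)$. Hence $K$ has trivial image in $\Gamma_B^{\mathrm{ab},p}$, and $\Gamma_B^{\mathrm{ab},p}\cong G^{\mathrm{ab},p}$.

Let $\rho_R:\Gamma_B\to GL_n(R)$ be the universal deformation with fixed determinant, and let $\varphi:R\to B$ classify the inclusion. The quotient of $R$ by the entries of the matrices $\rho_R(g)-1$ with $g\in K$ classifies the deformations that factor through $G$. So $\pi\varphi:R\to R_G$ is surjective, and these entries generate its kernel.

By irreducibility, some $\gamma\in\Gamma_B$ has a unit $\gamma_{21}$ as its $(2,1)$-entry. The image of $\varphi$ contains $\tr(E_{12}(a)\gamma)-\tr\gamma=a\gamma_{21}$ for every $a\in\fa$. So it contains $\fa$, and $\varphi$ is surjective. After conjugating $\rho_R$, we may assume that $\varphi\circ\rho_R$ is the inclusion itself.

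Suppose that $\ker\varphi\neq0$. Then $R$ has a quotient $B'$ mapping onto $B$ with kernel $\mathfrak z\cong\kk$. Let $\rho':\Gamma_B\to GL_n(B')$ be the resulting lift of the inclusion. Put $\fa':=\ker(B'\to R_G)$ and $M':=\fa'/(\fa'^2+p\fa')$. The closed subgroup $\rho'(K)$ is a complement to the non-trivial normal subgroup $SL_n(\mathfrak z)$ in $SL_n(\fa')$. So $SL_n(\mathfrak z)$ does not lie in the Frattini subgroup, and $\mathfrak z\not\subseteq\fa'^2+p\fa'$ by Lemma \ref{frattini}(ii). We therefore have an exact sequence
\[0\to\mathfrak z\to M'\to M\to0.\]

On Frattini quotients, $\rho'|_K$ induces an equivariant map $\sln(M)\to\sln(M')$. By Lemma \ref{full} it comes from an $R_G$-linear map $s:M\to M'$. So the entries of the matrices $\rho'(g)-1$ with $g\in K$ have their images in $s(M)$. This is a proper submodule of $M'$, because $|M|<|M'|$. But these entries generate $\fa'$, a contradiction. Thus $\varphi$ is an isomorphism.
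\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
If $\Gamma$ has residual image $G$, its universal ring with fixed determinant surjects onto $R_G$, and $\Gamma^{\mathrm{ab},p}$ surjects onto $G^{\mathrm{ab},p}$. By \eqref{twist}, its universal deformation ring has the stated form.

Conversely, given $B$ and $\Lambda$, let $\Gamma$ be the fibre product of $\Gamma_B$ and $\Lambda$ over $\Gamma_B^{\mathrm{ab},p}=G^{\mathrm{ab},p}$. It is topologically finitely generated. Its commutator subgroup is $[\Gamma_B,\Gamma_B]\times\{0\}$, so $\Gamma^{\mathrm{ab},p}\cong\Lambda$. The kernel of $\Gamma\to\Gamma_B$ is central. In a deformation with fixed determinant it acts by scalars in $1+\m_S$ whose $n$-th power is $1$, and so it acts trivially. The universal ring with fixed determinant of $\Gamma$ is therefore $B$, and \eqref{twist} gives $B[[\Lambda]]$. For the last assertion of the theorem, take $\Lambda=0$.
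\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
Let $G:=GL_n(\kk)$. This group has no quotient of order $p$. As in Section \ref{easy}, the $G$-module $\sln(\kk)$ is projective and absolutely irreducible, so $R_G=\Z_p$. A homomorphism to $\Z_p$ is automatically surjective, so Theorem \ref{image} realises every ring that admits one. Conversely, composition with $\rho_G$ lifts any $n$-dimensional residual representation to $\Z_p$, so its universal deformation ring maps to $\Z_p$.
\end{proof}

\begin{remark}\label{last}
The group $GL_2(\F_2)\cong S_3$ has a unique deformation to $\Z_2$. So a homomorphism to $\Z_2$ is also necessary when $(n,\kk)=(2,\F_2)$. It is not sufficient: the ring $A=\Z_2[y]/(y^2-4y)$ does not occur.

Suppose that $A$ is the universal deformation ring of an absolutely irreducible $\overline\rho:\Gamma\to GL_2(\F_2)$, which is necessarily surjective. There are then exactly two deformations to $\Z_2$. One of them, $\rho_1$, factors through $S_3$, and the other, $\rho_2$, does not. Twisting by the sign character fixes $\rho_1$, hence also $\rho_2$. So $\rho_2$ has abelian image on the kernel of the sign character.

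Thus $\rho_2(\ker\overline\rho)$ is a non-trivial abelian pro-$2$ group on which $\Gamma$ acts through a group of order $2$. It has a $\Gamma$-stable open subgroup of index $2$. Hence $\Gamma$ has a quotient which is a central extension of $S_3$ by a group $\{1,c\}$ of order $2$. This quotient has a normal subgroup $\langle\gamma\rangle$ of order $3$ and index $4$, and so a character $\eta$ with $\eta^4=1$ and $\eta(c)=-1$.

The deformations $\rho_1$ and $\rho_1\otimes\eta$ to $\Z_2[\sqrt{-1}]$ have traces $-1$ and $1$ at $\gamma c$. This is impossible, since any two homomorphisms $A\to\Z_2[\sqrt{-1}]$ agree modulo $4$.
\end{remark}

\end{document}
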